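\documentclass[10pt,reqno]{amsart}
\usepackage[mathscr]{euscript}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cal}{\mathscr}
\newcommand{\op}{\operatorname}
\newcommand{\Gr}{\op{Gr}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\CExt}{\mathbf{CExt}}
\newcommand{\KK}{\mathbf K_2}
\newcommand{\Res}{\op{Res}}
\newcommand{\dlog}{\op{dlog}}
\newcommand{\Pev}{\mathbf{Pic}^{\op{fact}}_{\op{ev}}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Factorization line bundles for smooth affine group schemes]
{Extensions by $\mathbf K_2$ and factorization line bundles for smooth affine group schemes}
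\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a smooth affine group scheme with connected fibers over a smooth curve over an algebraically closed field. We classify the even factorization line bundles on $\Gr_G$. Their groupoid is the product of the groupoid of central extensions of $G$ by $\KK$ with finitely many local factors, indexed by the non-neutral components of the fibers of a N\'eron model. The local factors are absent when the generic fiber of $G$ is unirational, and they occur in every positive characteristic. This determines exactly how far the theorem of Tao--Zhao extends beyond reductive groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The subject of this paper is the relation between central extensions by $\KK$ and factorization line bundles when the group is not reductive. We begin with the case where it is.

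\subsection{The reductive case}

\subsubsection{} Let $X$ be a smooth curve over a field $k$ and $G$ a reductive group. Brylinski--Deligne \cite{BD01} classified the groupoid $\CExt(G,\KK)$ of central extensions of $G$ by $\KK$ on the big Zariski site of $X$, and used it to construct covering groups. The geometric theory of covering groups starts instead from line bundles on the Beilinson--Drinfeld Grassmannian $\Gr_G$ that are compatible with factorization.

\subsubsection{} Gaitsgory--Lysenko \cite{GL16} conjectured that the two notions agree. Under a restriction on $\op{char}(k)$, Gaitsgory \cite{Ga18} constructed a functor between them and Tao--Zhao \cite{TZ19} proved it to be an equivalence. Zhao \cite[Corollary C]{Zha23} then obtained an equivalence for every reductive group scheme over $X$, without that restriction.

In characteristic $2$ these statements must be understood for \emph{even} factorization line bundles (\S\ref{sec-even} and Remark \ref{rem-two}). Evenness is automatic in all other characteristics. We write $\Pev(\Gr_G)$ for the groupoid of even factorization line bundles.

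\subsection{Arbitrary group schemes}

\subsubsection{} Both groupoids make sense for any smooth affine group scheme $G\to X$ with connected fibers; see \cite[\S3]{Zhu16} for $\Gr_G$ in this generality. The best known examples are parahoric group schemes, where line bundles have been studied for simply connected generic fiber \cite{He10, HY22}. In general $\Gr_G$ is not ind-proper. Moreover, the function field $F$ of $X$ is imperfect in positive characteristic, so $G_F$ can be pseudo-reductive or wound unipotent, and $G(F)$ can be finite.

We shall see that the equivalence can then fail, and we shall compute the discrepancy. From now on $k$ is algebraically closed.

\subsubsection{}\label{sec-local-factors} Let $G^\flat$ be the quotient of $G_F$ by its maximal unirational subgroup. It is unipotent and has a N\'eron model $\cal N$ of finite type over $X$ (\S\ref{sec-neron}). For $x\in X(k)$, put
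$$
\pi_x:=\pi_0(\cal N_x).
$$
This finite group depends only on $G_F$, and it is trivial for almost all $x$.

A point $P$ of $\Gr_G$ is given near $x$ by a loop in $G$. The image of this loop in $G^\flat$ extends to $\cal N$ and defines an element $\op{inv}_x(P)\in\pi_x$, which is locally constant in $P$. Suppose we are given a line bundle $M_c$ on $\op BG_x$ for each $c\ne1$ in $\pi_x$, and let $M_1$ be trivial. Then
\begin{equation}\label{eq-local}
P\longmapsto M_{\op{inv}_x(P)}(P|_x)
\end{equation}
is a factorization line bundle, because at most one of two disjoint modifications touches $x$. It is trivial over $X-x$, hence even.

\subsubsection{Main result} Together with the extensions by $\KK$, these examples account for everything.

\begin{thmx}\label{thmx-main}
Let $X$ be a smooth connected curve over an algebraically closed field, and $G\to X$ a smooth affine group scheme with connected fibers. There is a functor $\Phi_G:\CExt(G,\KK)\to\Pev(\Gr_G)$, natural in $G$, which together with \eqref{eq-local} induces an equivalence of Picard groupoids
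$$
\CExt(G,\KK)\times\prod_{x\in X(k)}\ \prod_{c\in\pi_x-\{1\}}\Pic(\op BG_x)\xrightarrow{\ \sim\ }\Pev(\Gr_G).
$$
\end{thmx}

\begin{corx}\label{corx}
The functor $\Phi_G$ is an equivalence if and only if $\cal N$ has connected fibers.
\begin{enumerate}[(a)]
\item This holds whenever $G_F$ is unirational. In particular it holds for all $G$ in characteristic $0$, and for all $G$ whose generic fiber is reductive or perfect.
\item In every positive characteristic there is a commutative $G$ over $\mathbb A^1$ for which $\Phi_G$ is neither full nor essentially surjective.
\end{enumerate}
\end{corx}

Part (a) extends to perfect ground fields (Remark \ref{rem-perfect}). We do not treat imperfect ground fields.

\subsection{Our strategy}

\subsubsection{} Let $p$ be the characteristic exponent of $k$. The proof does not use the main theorems of \cite{TZ19, Zha23}. It uses the Brylinski--Deligne classification for split tori and for reductive groups over an algebraically closed field. There are four steps.

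\smallskip
\textbf{Step 1:} We construct $\Phi_G$ (\S\ref{sec-functor}). The idea of transgressing by the Contou-Carr\`ere symbol is due to Kapranov--Vasserot \cite{KV07}; the introduction of \cite{Zha23} explains the difficulty with singular test schemes. As in \cite{Ga18}, we start from Artinian points. We then prove algebraicity directly.

\smallskip
\textbf{Step 2:} We show that the space of germs at $x$ of rational sections of $G$ has component group $\pi_x$, and that line bundles on it are locally constant (\S\ref{sec-germs}). This is a local relative of Gaitsgory's contractibility theorem \cite{Ga13}. The identification of the components rests on \cite{OS23, Ro23, Ro25, BCS25}.

\smallskip
\textbf{Step 3:} We prove the theorem at the generic point of $X$. After inverting $p$, we pass from a maximal torus to a Cartan subgroup, and then to $G$ by taking residues along the boundary of the big cell, in the spirit of \cite[\S4]{BD01} (\S\ref{sec-generic}). We then match $p$th roots on the two sides by means of logarithmic $2$-forms (\S\ref{sec-roots}).

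\smallskip
\textbf{Step 4:} We extend across the closed points of $X$ (\S\ref{sec-main}), using Step 2 and the residual extensions of \cite[\S12]{BD01} and \cite{We16}.

\subsection{Notations and conventions}

\subsubsection{} We keep $k,X,F,G,p$ as above. The letter $q$ denotes a power of $p$, so $q=1$ in characteristic $0$. We write $O_x$ for the \emph{henselized} local ring at $x\in X(k)$ and $K_x$ for its fraction field. By Tsen's theorem $K_x$ is a $C_1$ field. Tori over $C_1$ fields have vanishing $\op H^1$ and $\op H^2$.

\subsubsection{} Test schemes $S$ are affine of finite type over $k$. An \emph{Artinian point} is a map from $\op{Spec}R$, with $R$ a finite local $k$-algebra. Identities between sections of line bundles can be checked on Artinian points.

\subsubsection{} A central extension of $G$ by $\KK$ is the same as a multiplicative $\KK$-torsor on $G$ \cite[\S1]{BD01}. It therefore involves only the fiber powers of $G$ over $X$, which are smooth over $k$.

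We use Rosenlicht's lemma: a unit on a product of smooth connected varieties is a product of units on the factors. In particular, a unit on a smooth connected group with value $1$ at the identity is a character.

\section{The functor $\Phi_G$}\label{sec-functor}

In this section, we describe factorization line bundles in terms that are \'etale local on the curve, construct $\Phi_G$, and compute it for split tori.

\subsection{A local description}

\subsubsection{} An \emph{$S$-curve} is a separated \'etale morphism $W\to X\times S$ of finite type. A closed subset $D\subset W$ is \emph{finite} if it is finite over $S$. A \emph{neighborhood} of $D$ is an $S$-curve $W'\to W$ which is an isomorphism over $D$.

A \emph{generic section} of an $X$-scheme $Y$ is a section over an open subset of $W$ that is dense in every fiber of $W\to S$, taken up to shrinking this subset. It is a \emph{loop} if it is defined outside a finite subset, and an \emph{arc} if it is defined everywhere.

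Let $\Sigma\subset W$ be closed and quasi-finite over $S$, and let $s\in S(k)$. Over an \'etale neighborhood of $s$, the set $\Sigma$ is the disjoint union of a piece missing $W_s$ and of finite pieces having one point in $W_s$ each. Each finite piece lies in a finite relative Cartier divisor which has the same single point over $s$ and embeds in $X\times S$.

The word \emph{locally} will mean: \'etale locally on $S$, and on a neighborhood of the finite subset under discussion. Thus a generic section is locally a loop.

\subsubsection{} Let $\Gr_G(W)$ be the set of $G$-torsors on $W$ trivialized outside some finite subset, called a \emph{support}. Points with support $D$ are unaffected by passing to a neighborhood of $D$. Loops act on $\Gr_G(W)$, and we write $[\gamma]$ for the translate of the base point $1$ by $\gamma$. Every point is locally of this form, and $[\gamma]=[\gamma']$ if and only if $\gamma^{-1}\gamma'$ is an arc.

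\begin{lem}\label{lem-local}
A factorization line bundle on $\Gr_G$ is the same as a rule $P\mapsto L(P)\in\Pic(S)$, defined for all $S$-curves $W$ and all $P\in\Gr_G(W)$, with mutually compatible isomorphisms for base change in $S$, for passage to a neighborhood of a support, and for disjoint unions:
$$
L(P_1\sqcup P_2)\cong L(P_1)\otimes L(P_2),
$$
the last being associative and commutative.
\end{lem}

\begin{proof}
Such a rule gives a factorization line bundle by taking $W=X\times S$. Conversely, let $L$ be a factorization line bundle. It is canonically trivial on the unit section \cite[\S1.2]{TZ19}.

We first show that $L(x^I,P)$ does not depend on the marked points $x^I$; compare \cite{Ta19}. Let $D$ be the union of their graphs. On $S\times X^J$, factorization identifies $L(x^I\cup y^J,P)$ with $L(x^I,P)$ where no $y_j$ lies in $D$. Let $B_J$ be the Cartier divisor of this identification. Factorization gives $B_J=\sum_j\op{pr}_j^*B_{\{j\}}$ where at most one $y_j$ lies in $D$. The remaining locus has codimension $2$ in every fiber over $S$, so the equality holds everywhere. For $|J|=2$, restriction to the diagonal gives $B_{\{j\}}=2B_{\{j\}}$. Hence all $B_J$ vanish. The resulting isomorphisms are transitive and respect factorization, since this holds on schematically dense open subsets.

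A finite subset of $X\times S$ lies in a union of graphs, fppf locally on $S$. So $L(P)$ is defined by descent for $P\in\Gr_G(X\times S)$. A general $P$ is locally a disjoint union of points whose supports embed in $X\times S$, and we take the tensor product of their line bundles. By factorization, this is independent of the decomposition.
\end{proof}

In particular, factorization line bundles form an \'etale stack on $X$, and $L(1)$ is trivialized. Trivializations and isomorphisms on $\Gr_G$ will always be compatible with the three structures of Lemma \ref{lem-local}.

\subsection{Transgression}

\subsubsection{} Let $W$ be affine and $D\subset W$ a finite relative Cartier divisor. The localization sequence \cite{TT90}, pushforward and the determinant give a map
$$
\partial:K_2(W-D)\to K_1(W\text{ on }D)\to K_1(S)\to\cal O(S)^\times.
$$
It is compatible with base change, neighborhoods, disjoint unions and enlargement of $D$. At an Artinian point it is therefore a product of local symbols $\partial_w:K_2(R\otimes K_w)\to R^\times$, each of which kills $K_2(R\otimes O_w)$. We fix the sign by $\partial_w\{a,t\}=a$, for $a\in R^\times$ and a uniformizer $t$.

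\subsubsection{}\label{sec-frames} Let $E\in\CExt(G,\KK)$. Pushing out $E(R\otimes K_w)$ along $\partial_w$ gives a central extension of $G(R\otimes K_w)$ by $R^\times$, split over $G(R\otimes O_w)$. Its fiber $\ell_w(\gamma)$ depends only on $[\gamma]$. For $P=[\gamma]$ over $R$, we set
$$
\Phi_G(E)(P):=\bigotimes_w\ell_w(\gamma).
$$
For general $S$, a \emph{frame} of $P$ is a loop $\tilde\gamma$ in $E$, on a neighborhood of a support, whose image $\gamma$ satisfies $[\gamma]=P$. A frame gives a basis of the above line at every Artinian point of $S$.

\begin{lem}\label{lem-frames}
Frames exist locally, and the ratio of two frames is a regular unit on $S$.
\end{lem}

\begin{proof}
Fix $s\in S(k)$. Write $P=[\gamma]$ locally and lift $\gamma$ to $E$ at the generic points of $W_s$. The lift is locally a loop, hence a frame.

Given two frames, decompose their singular sets near $s$ into finite pieces indexed by points $w$ over $s$. The ratio is a product over these points. If $w$ lies in the smallest support of $P$, both frames are defined on a common neighborhood of $w$. Otherwise we compare the frame that is singular at $w$ with the frame $1$. In both cases we have, near $w$, a relation $\tilde\gamma'=\alpha\tilde\gamma\tilde h$, where $\tilde h$ is an arc in $E$ and $\alpha$ is a generic section of $\KK$. Locally $\alpha$ comes from $K_2(W-D)$ for some finite divisor $D$. The contribution of $w$ to the ratio is the unit $\partial\alpha$.
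\end{proof}

The frames therefore define a line bundle $\Phi_G(E)(P)$ on $S$. The isomorphisms required in Lemma \ref{lem-local} are evident on Artinian points, and they are algebraic because they carry frames to frames. For the same reason, the product of $E$ gives isomorphisms
\begin{equation}\label{eq-mult-E}
\Phi_G(E)[\gamma]\otimes\Phi_G(E)(P)\cong\Phi_G(E)(\gamma P).
\end{equation}
The functor $\Phi_G$ is additive, natural in $G$, and compatible with \'etale base change on $X$.

\subsection{Split tori}

\subsubsection{}\label{sec-even} Let $T$ be a split torus with cocharacter lattice $\Lambda$. Points of $\Gr_T$ are $\Lambda$-valued relative Cartier divisors with finite support. For a factorization line bundle $L$, let $\kappa_L(\lambda,\mu)$ be the order along the diagonal of $X^2$ of the factorization isomorphism
$$
L(\lambda y_1)\otimes L(\mu y_2)\dashrightarrow L(\lambda y_1+\mu y_2).
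$$
This form is symmetric and bilinear, and $(-1)^{\kappa_L(\lambda,\lambda)}=1$ in $k$ \cite[\S1.2]{TZ19}.

We call a factorization line bundle on $\Gr_G$ \emph{even} if $\kappa_L(\lambda,\lambda)$ is even for every cocharacter $\lambda$ of $G$ defined over a connected \'etale $X$-scheme. This is automatic if $p\neq2$.

For $E\in\CExt(T,\KK)$, the commutator of $\lambda(a)$ and $\mu(b)$ is $\{a,b\}^{\kappa_E(\lambda,\mu)}$, where $\kappa_E$ is the bilinear form of an integral quadratic form $Q_E$ \cite[\S3]{BD01}. Part (a) of the next lemma is the argument of \cite[\S3.10]{BD04}.

\begin{lem}\label{lem-torus}
\begin{enumerate}[(a)]
\item If $\kappa_L=0$, then $L$ is trivial over a dense open subset of $X$. The automorphism group of any $L$ is $\op{Hom}(\Lambda,\cal O(X)^\times)$.
\item Up to universal signs, $\kappa_{\Phi_T(E)}=\kappa_E$, and $\Phi_T$ sends the automorphism $\{\chi,a\}$ to $\lambda\mapsto a^{\langle\chi,\lambda\rangle}$. In particular $\Phi_G(E)$ is even for every $G$ and $E$.
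\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\kappa_L=0$, the factorization isomorphisms extend over each $X^I$. They make $\lambda\mapsto L(\lambda y)$ a symmetric monoidal functor $\Lambda\to\Pic(X)$, which is trivial after shrinking $X$. This trivializes $L(\sum\lambda_iy_i)$ on every $X^I$, compatibly with permutations and diagonals.

Fix a basis $(\lambda_j)$ of $\Lambda$. Every point of $\Gr_T$ is locally $\sum(D_j^+-D_j^-)\lambda_j$ with $D_j^\pm$ effective. The universal such expression lives on a product of symmetric powers of $X$, to which the trivialization descends by invariance. Compatibility with diagonals shows that adding the same divisor to $D_j^+$ and $D_j^-$ does not change it. So $L$ is trivial. The same universal families show that automorphisms correspond to their values on the points $\lambda y$, which are multiplicative in $\lambda$.

(b) Shrink $X$ so that it has an \'etale coordinate $t$ and $E$ is a trivial torsor. Lift $(t-y_1)^\lambda$ and $(t-y_2)^\mu$ to frames $\tilde\gamma_1,\tilde\gamma_2$. Off the diagonal, the frame $\tilde\gamma_1\tilde\gamma_2$ agrees with $\tilde\gamma_1$ at $y_1$. At $y_2$ it differs from $\tilde\gamma_2$ by the symbol of the commutator, which is $(y_2-y_1)^{\kappa_E(\lambda,\mu)}$. The claim about automorphisms is the formula for the tame symbol.
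\end{proof}

\section{Line bundles on spaces of germs}\label{sec-germs}

In this section, we determine the connected components of the space of germs of rational sections of $G$ and the line bundles on it.

\subsection{Elementary targets}

\subsubsection{} Let $D\subset W$ be finite, and let $Y$ be a scheme or formal scheme over a fiberwise dense open subset of $W$. We write $\cal K_DY$ for the presheaf whose $S'$-points are pairs of a map $S'\to S$ and a generic section of $Y$ on a neighborhood of $D_{S'}$, up to shrinking the neighborhood. For $S=\op{Spec}k$ and $D=\{x\}$ we get a presheaf $\cal K_xG$ with $k$-points $G(K_x)$. Its $S'$-points are called \emph{families of germs} at $x$.

A pointed $Y$ is \emph{elementary} if, over a fiberwise dense open subset, it is isomorphic to $Y_1\times\widehat{\mathbb A}^r$, where $Y_1$ is an open neighborhood of $0$ in an affine space. Examples are split tori, split unipotent groups, and the formal completion $\widehat G$ along the unit section.

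\begin{lem}\label{lem-elementary}
If $Y$ is elementary, then $\Pic(S)\to\Pic(\cal K_DY)$ is an equivalence.
\end{lem}

\begin{proof}
Fix a nonconstant $t\in F$. For $[a:b]\in\mathbb P^1$ put $u_m=a/(a+bt^m)$. This is a generic function on $X\times\mathbb P^1$, equal to $0$ at $[0:1]$ and to $1$ at $[1:0]$.

Let $y\in\cal K_DY(S')$. We claim that $u_my$ is a $\mathbb P^1\times S'$-point of $\cal K_DY$ for $m\gg0$. On a component of a closed fiber of the curve, the functions $u$ with $uy\notin Y$ are roots of a nonzero polynomial. Its degree, and the degrees of its coefficients as rational functions, are bounded independently of the fiber. So these $u$ have bounded degree, and they differ from $0$ and $1$. The claim follows, since $u_m$ has degree at least $m$ when $ab\ne0$.

A function on $\cal K_DY$ therefore has the same value at $y$ and at $0$, which proves full faithfulness. Now let $N$ be a line bundle trivialized along $0$. For $m'\gg m$, the bundle $N(u_{m'}u_my)$ on $\mathbb P^1\times\mathbb P^1\times S'$ is trivialized where $u_m=0$ or $u_{m'}=0$. It has bidegree $(0,0)$, so this trivialization extends uniquely. Setting $u_{m'}=1$ trivializes $N(u_my)$, and hence $N(y)$. Setting $u_m=1$ shows that $m'$ gives the same trivialization of $N(y)$. It is thus independent of $m$ and functorial in $y$.
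\end{proof}

\subsubsection{}\label{sec-N} Let $L$ be a factorization line bundle and let $P$ have support $D$. For a loop $\gamma$, put
$$
N_P(\gamma):=L(\gamma P)\otimes L[\gamma]^{-1}\otimes L(P)^{-1}.
$$
A finite piece of the singular set of $\gamma$ that is disjoint from $D$ contributes equally to the first two factors. Hence $N_P$ is a line bundle on $\cal K_DG$, trivialized along $1$.

\begin{cor}\label{cor-mult}
Let $Y\to G$ be a pointed map, with $Y$ elementary. For $\gamma$ the image of a loop in $Y$, there are unique isomorphisms
$$
L[\gamma]\otimes L(P)\cong L(\gamma P)
$$
that respect the structures of Lemma \ref{lem-local} and are the identity at the marked point of $Y$ and for $P=1$. They are respected by all isomorphisms of factorization line bundles. If $Y\to G$ is a homomorphism, they define a central extension of the group of loops in $Y$ which acts on $L$.
\end{cor}

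\begin{proof}
Apply Lemma \ref{lem-elementary} to $N_P$. All compatibilities follow from uniqueness, which is applied to $Y\times Y$ for associativity.
\end{proof}

\subsection{Connected components}

\subsubsection{} By \emph{coordinates} on $G$ we mean an \'etale map from an open subset of $G$ to $\mathbb A^n_X$. Take coordinates centered at the unit, a function $t$ that is a uniformizer at $x$, and a nonzero $f\in tO_x$. For $v=(v_1,v_2)\in\mathbb A^{2n}$, let $e_v$ be the arc through $1$ with coordinates $f\cdot(v_1+v_2t)$.

\begin{lem}\label{lem-arcs}
\begin{enumerate}[(a)]
\item There is a family $h$ of arcs at $x$, parametrized by $G_x$, for which $h(x)$ is the identity map of $G_x$. Any two elements of $G(O_x)$ lie in a family of arcs with smooth connected base. Any element of $G(R\otimes O_x)$ is pulled back from a family of arcs with smooth base.
\item A function $G(O_x)\to k^\times$ which sends $1$ to $1$ and is regular on smooth families has the form $h\mapsto\chi(h(x))$ for a character $\chi$ of $G_x$.
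\item Let $g\in G(K_x)$. The set of $v$ for which $ge_v$ lies in a given proper closed subset of $G_{K_x}$ has codimension at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first family exists because $G$ is smooth and $G_x$ is affine. An arc with $h(x)=1$ is joined to $1$ over $\mathbb A^1$ by scaling its coordinates. This gives the second assertion of (a), and also (b) by Rosenlicht's lemma. An arc over $R$ has coordinates $y_0+\sum r_iy_i$, with $y_i\in O_x^n$ and $r_i$ nilpotent; replace the $r_i$ by variables.

For (c), it suffices to show that the zeros in $M^n$ of a nonzero polynomial over $K_x$ have codimension at least $2$, where $M=kf+kft$. By induction this holds for its leading coefficient in the last variable. Where that coefficient is nonzero, the last variable has finitely many possible values in the plane $M$.
\end{proof}

Let $G(K_x)^\circ$ be the set of elements that lie with $1$ in a family of germs with smooth connected base. Products of families show that it is a normal subgroup, and it contains $G(O_x)$. The class modulo $G(K_x)^\circ$ is locally constant in every family, as one sees on normalized curves.

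The generic element of $G$ is regular, so it lies in a Cartan subgroup defined over its residue field \cite[XIII, \S\S2--3]{SGA3}. We fix a dense open $G'\subset G$ and a Cartan subgroup scheme of $G\times_XG'$ over $G'$ containing the tautological section. Germs with values in $G'$ will be called \emph{regular}.

\subsubsection{}\label{sec-neron} For $p>1$ we have $[F:F^p]=p$, and the following results apply.
\begin{enumerate}[(i)]
\item Unirationality of groups descends along separable extensions. The maximal unirational subgroup $G^{\op{uni}}\subset G_F$ is normal and commutes with such extensions. Wound unirational unipotent groups are commutative \cite[Theorems 1.5, 1.6 and their corollaries]{Ro23}.
\item Extensions of unirational groups are unirational \cite{Ro25}. So $G^\flat=G_F/G^{\op{uni}}$ has no nontrivial unirational subgroup. It is unipotent, and has a filtration with commutative quotients having the same property \cite[Lemma 2.7.5]{BCS25}. These have N\'eron models of finite type over $X$ \cite[Theorem 1.2]{OS23}. Hence so does $G^\flat$ \cite[7.5/1]{BLR90}.
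\item A wound unirational unipotent group is isomorphic, as an \'etale sheaf on relatively perfect $F$-schemes, to $\mathbb G_m\otimes M$ for a finite Galois module $M$ of $p$-power order \cite[Theorem 1.3 and \S2]{OS23}.
\item A generically trivial torsor under a smooth $F$-group over a smooth $F$-variety is Zariski locally trivial \cite{BCS25}. This holds for $p=1$ as well.
\end{enumerate}
For $p=1$, the group $G_F$ is unirational and $G^\flat=1$.

\begin{lem}\label{lem-lift}
Let $1\to H_1\to H\to H_2\to1$ be an exact sequence of smooth connected affine $F$-groups, with $H_1$ nilpotent and unirational. Then $H(K_x)\to H_2(K_x)$ is surjective, and $H(K_x)^\circ$ is the preimage of $H_2(K_x)^\circ$.
\end{lem}

\begin{proof}
Filter $H_1$ by its maximal torus and by the maximal split subgroup of the unipotent quotient. These subgroups are normal in $H$. So we may assume that $H_1$ is a torus, split unipotent, or wound unirational.

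In the last case, write the module $M$ of (iii) as the quotient of a permutation lattice by a sublattice. This gives an exact sequence $1\to T_2\to T_1\to H_1\to1$ on relatively perfect schemes, with $T_1$ a quasi-trivial torus and $T_2$ a torus. The relative perfection of $T_1$ is the limit of its Weil restrictions along powers of Frobenius, and the map to $H_1$ factors through one of them. That Weil restriction is open in an affine space.

In all three cases we obtain two facts. First, $\op H^1(K',H_1)$ is trivial for each $C_1$ field $K'\supset F$, assumed relatively perfect over $F$ if $p>1$. Second, $H_1(K_x)$ is the image of the $K_x$-points of an elementary scheme. The first fact gives surjectivity. The second gives $H_1(K_x)=H_1(K_x)^\circ$, by the paths of Lemma \ref{lem-elementary}.

Now take a family of germs in $H_2$ over a smooth curve $S$. Its torsor of lifts is trivial at the generic points of the curve over $\overline{k(S)}$, by the first fact. By (iv), it has local sections after a finite cover of $S$. Two lifts of one germ differ by $H_1(K_x)^\circ$. So the class of a lift modulo $H(K_x)^\circ$ is locally constant on $S$, which proves the lemma.
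\end{proof}

\begin{prop}\label{prop-components}
The map $G(K_x)\to G^\flat(K_x)=\cal N(O_x)\to\pi_x$ is surjective, with kernel $G(K_x)^\circ$.
\end{prop}

\begin{proof}
Let $\gamma$ be a generic section of $G^\flat$ on an $S$-curve $W$, with $S$ a smooth curve. Embed $\cal N$ in an affine space over a dense open subset of $X$. A polar divisor of $\gamma$ dominates $S$. If it also dominated $X$, then $\gamma$ would have a pole on a general closed fiber $W_s$, above a general point $y\in X$. This contradicts $G^\flat(K_y)=\cal N(O_y)$. So $\gamma$ is defined on $W_F$, and extends to $W\to\cal N$ by the N\'eron property. Our map is therefore locally constant in families, and it kills $G(K_x)^\circ$.

By Lemma \ref{lem-arcs}(c), each class modulo $G(K_x)^\circ$ contains a regular element. This element lies in a Cartan subgroup $C$ over $K_x$. Replacing $X$ by an \'etale neighborhood of $x$, we may assume that $C$ is defined over $F$. As $G^\flat$ is unipotent, $C$ maps onto it, and the kernel is a Cartan subgroup of $G^{\op{uni}}$. Over a separable closure, this kernel is a direct factor of the big cell of $G^{\op{uni}}$, so it is unirational by (i). Now apply Lemma \ref{lem-lift} to $C\to G^\flat$, and note that arcs in the identity component of $\cal N$ lie in $G^\flat(K_x)^\circ$.
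\end{proof}

\subsection{Stratified line bundles}

\subsubsection{} A \emph{stratification} of a line bundle $N$ on a presheaf is a functorial and transitive system of isomorphisms $N(y)\cong N(y')$, for $S$-points $y,y'$ that agree on $S_{\op{red}}$. A \emph{horizontal} section on a connected scheme is determined by its value at one point.

On a smooth scheme with $p>1$, stratified line bundles are the same as sequences $(N_i)$ with $N_{i+1}^p\cong N_i$ \cite[Theorem 1.3]{Gi75}. So a horizontal trivialization of $N^p$ has a unique horizontal $p$th root. On any smooth scheme, a horizontal trivialization over a dense open subset extends. Indeed, its order along a divisor is divisible by all powers of $p$ if $p>1$, and is the residue of a regular connection if $p=1$.

\begin{lem}\label{lem-descent}
Let $N$ be stratified on $S$, and choose a basis $\tau(s)$ of each closed fiber. Suppose that $\tau$ comes from a horizontal section after pullback along a projective surjection $f:S'\to S$ with $S'$ smooth. Then it comes from a horizontal section on $S$.
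\end{lem}

\begin{proof}
Embed $S'$ in $\mathbb P^n_S$ and let $S'_m$ be its $m$th infinitesimal neighborhood. It retracts locally onto $S'$, so the horizontal section extends to $S'_m$. For $m\gg0$ the map $N\to f_*(N|_{S'_m})$ is injective, by primary decomposition on $S$ and Krull's intersection theorem.

Over an infinitesimal neighborhood of $s\in S(k)$, our section is pulled back from the horizontal extension of $\tau(s)$. By the theorem on formal functions, it lies in $N$ after completion at every $s$. Hence it lies in $N$, and it is horizontal.
\end{proof}

By de Jong's theorem \cite{dJ96}, the horizontality of a pointwise trivialization may thus be checked on smooth test schemes, \'etale locally, and after an alteration.

\begin{lem}\label{lem-square}
Let $p>1$ and let $S$ be smooth. Let $Y_1,Y_2\to S$ be smooth, with sections and geometrically connected fibers. Let $N$ be stratified on $Y_1\times_SY_2$, with compatible horizontal trivializations on the two axes. After an alteration of $S$, these extend to a horizontal trivialization of $N$.
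\end{lem}

\begin{proof}
Each root $N_i$ is trivialized on the axes. Line bundles with this structure have no automorphisms, by Rosenlicht's lemma. On the geometric generic fiber they form the group of divisorial correspondences, which is free of finite rank \cite[VI, \S2]{La59}. The $N_i$ are infinitely $p$-divisible, so they vanish there.

After an alteration, the generic fiber has a geometrically normal compactification with geometrically integral boundary divisors. Its Picard group then injects into the geometric one. So each $N_i$ is trivial on the generic fiber, and hence everywhere, as the fibers are irreducible and $N_i$ is trivial on the axes. The trivializations are compatible by uniqueness.
\end{proof}

\subsubsection{} Let $\cal K^\circ\subset\cal K_DG$ consist of the families whose germs at all closed points $w$ of $D$ lie in $G(K_w)^\circ$.

\begin{prop}\label{prop-key}
Let $N$ be a stratified line bundle on $\cal K^\circ$. A horizontal trivialization of $N$ along the unit section extends uniquely to $\cal K^\circ$.
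\end{prop}

\begin{proof}
Uniqueness holds because the fibers of $\cal K^\circ\to S$ are connected. It suffices to construct some horizontal trivialization $\tau$, which we can then rescale. We define $\tau$ on $k$-points and check it with Lemma \ref{lem-descent}. Below, $S'$ is smooth and connected.

\smallskip
\textbf{Step 1: paths.} A \emph{path} to $\gamma\in\cal K^\circ(S')$ consists of a smooth morphism $\cal Y\to S'$ with geometrically connected fibers, a $\cal Y$-point of $\cal K^\circ$, and two sections along which this point is $1$ and $\gamma$. We claim that paths exist \'etale locally near any $s_0\in S'(k)$.

We may assume that $D$ has a single point over $s_0$, lying above $x$. Then $\gamma$ is also a family of germs at $x$. Choose a family $\delta$ over a smooth connected $Y_0$, with $\delta_a=1$ and $\delta_b=\gamma_{s_0}$. Over $Y=S'\times Y_0$, consider the family $\gamma_{s'}\gamma_{s_0}^{-1}\delta_y$. Its domain is a neighborhood of $x\times Y$. It therefore defines a germ along $D$ over an \'etale neighborhood $\cal Y$ of $\{s_0\}\times Y$ in $S'\times Y$. Lift the sections $s\mapsto(s,s_0,a)$ and $s\mapsto(s,s,b)$ to $\cal Y$. Finally, keep only the components of the fibers that meet the first section; their union is open \cite[15.6.5]{EGA4}.

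\smallskip
\textbf{Step 2: powers.} Let $p>1$. For $k$-points $\gamma_1,\gamma_2$ in the same fiber, apply Lemma \ref{lem-square} to a product of paths. This trivializes
$$
N(\gamma_1\gamma_2)\otimes N(\gamma_1)^{-1}\otimes N(\gamma_2)^{-1}.
$$
The result is obtained by transport from $(\gamma_1,1)$ along the second path, so it does not depend on the first path. By symmetry it depends on neither. It is horizontal in families by Step 1 and Lemma \ref{lem-square}. Iterating, we obtain horizontal isomorphisms $N(\gamma)^q\cong N(\gamma^q)$.

\smallskip
\textbf{Step 3: regular germs.} Let $H\to G'$ be our Cartan subgroup scheme if $p=1$, and its maximal torus if $p>1$. For a suitable $q$, the $q$th power of the tautological section lies in $H$. After shrinking $G'$, there is an exact sequence
$$
1\to T'\to A\to H\to1
$$
over $G'$, with $T'$ a torus and $A$ open in an affine space. For this, cover the maximal torus by a quasi-trivial one, and multiply by the unipotent part of $H$ if $p=1$.

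Let $g$ be a regular $k$-point of $\cal K^\circ$. Since $\op H^1(K_w,T'_g)=0$, the germ $g^q$ lifts to $A_g$. Lemma \ref{lem-elementary} for $A_g$ then gives a basis of $N(g^q)$. Two lifts differ by a point of $T'_g$, which comes from a quasi-trivial torus. Lemma \ref{lem-elementary} for that torus shows that they give the same basis.

Next let $g$ be a regular $S'$-point. After an alteration of $S'$, the $T'_g$-torsor of lifts is generically trivial, by Tsen's theorem. Generically trivial torsors under tori over regular local rings are trivial \cite[Theorem 4.1]{CS87}. So a lift exists locally, and our bases come from a trivialization along a path $\mathbb P^1\times S'$ starting at $1$. For an Artinian point of $S'$, compare this trivialization with its transport from the closed point. The ratio is a unit on $\mathbb P^1_R$ equal to $1$ at the start of the path, hence equal to $1$. So our bases are horizontal.

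Using Step 2 and taking $q$th roots, we get a horizontal trivialization $\tau$ on regular germs.

\smallskip
\textbf{Step 4: all germs.} Put a $k$-point $\gamma$ in a smooth connected family $\gamma a_y$, within its fiber, whose general member is regular. The section $\tau$ extends over this family, and we let $\tau(\gamma)$ be its value at $\gamma$. Two such families $\gamma a_y$ and $\gamma b_z$ are contained in $\gamma a_yb_z$, so $\tau(\gamma)$ is well defined.

For $\gamma\in\cal K^\circ(S')$, form the family $\gamma e_v$ locally, taking for $f$ an equation of a finite divisor containing $D$. By Lemma \ref{lem-arcs}(c) it is generically regular in each fiber of $S'\times\mathbb A^{2n}\to S'$. Extending $\tau$ over this family and setting $v=0$ shows that $\tau$ is horizontal on $S'$.
\end{proof}

\begin{cor}\label{cor-germs}
Pullback along $\cal K_xG\to\pi_x$ is an equivalence on groupoids of line bundles.
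\end{cor}

\begin{proof}
Two points of $\cal K_xG$ that agree on $S_{\op{red}}$ differ by a point of $\cal K_x\widehat G$. By Lemma \ref{lem-elementary} for $\widehat G$, every line bundle on $\cal K_xG$ is canonically stratified and all its sections are horizontal. Apply Propositions \ref{prop-components} and \ref{prop-key}, translating each component to the neutral one.
\end{proof}

\section{The generic point, with $p$ inverted}\label{sec-generic}

In this section and the next, we freely replace $X$ by a nonempty connected \'etale $X$-scheme. We write $\mathbf C^s$ and $\mathbf P^s$ for the resulting stalks of $\CExt(G,\KK)$ and $\Pev(\Gr_G)$ at a separable closure $F^s$ of $F$.

\subsection{Statement and preliminaries}

\begin{prop}\label{prop-invert}
The functor $\Phi_G:\mathbf C^s[1/p]\to\mathbf P^s[1/p]$ is an equivalence.
\end{prop}

\subsubsection{} Fix a split maximal torus $T\subset G$ with cocharacter lattice $\Lambda$. Let $G^{\op{red}}$ be the maximal reductive quotient of $G_{\overline F}$, and $\Lambda_{\op{sc}}\subset\Lambda$ its coroot lattice. By transfer, $\KK$-cohomology with $p$ inverted is unchanged by purely inseparable extensions of the base field. By homotopy invariance, it is the same for the powers of $G_{\overline F}$ and of $G^{\op{red}}$. So \cite[Theorem 7.2]{BD01}, applied over $\overline F$, gives
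\begin{equation}\label{eq-BD}
\begin{aligned}
\pi_0\mathbf C^s[1/p]&=\{\text{Weyl-invariant quadratic forms on }\Lambda\}[1/p],\\
\pi_1\mathbf C^s[1/p]&=\op{Hom}(\Lambda/\Lambda_{\op{sc}},\overline F^\times).
\end{aligned}
\end{equation}
Both identifications are given by restriction to $T$. Note that $(F^s)^\times[1/p]=\overline F^\times$.

\subsubsection{}\label{sec-weyl} For $L\in\mathbf P^s$, the form $\kappa_L$ on $\Lambda$ is also Weyl-invariant. Indeed, represent an element of the Weyl group by a section $n$ of the normalizer of $T$. Join $n$ to $1$ by a smooth connected family $h$ of arcs at a point $x$, defined on an $S$-curve $W$. Over $W\times_SW$, consider the factorization isomorphism for the point $h\cdot(\lambda y_1+\mu y_2)$. Near $x\times S$ its divisor is a multiple of the diagonal. This multiple is $\kappa_L(\lambda,\mu)$ where $h=1$, and $\kappa_L(n\lambda,n\mu)$ where $h=n$.

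\subsection{Cartan subgroups}

In this subsection $p>1$, and $C$ is the centralizer of $T$.

\begin{lem}\label{lem-nilpotent}
Let $H_0$ be a central subgroup of a group $H$, with $H/H_0$ nilpotent of class at most $d$ and of exponent dividing $q$. There is a power $q'$ of $p$, depending only on $d$ and $q$, with the following property. For every central extension $\widetilde H$ of $H$ by a group $A$, and every splitting $\sigma$ over $H_0$, the map
$$
\widetilde H\to A,\qquad\tilde h\mapsto\tilde h^{q'}\sigma(h^{q'})^{-1}
$$
is a homomorphism. Thus the $q'$th multiple of $\widetilde H$ has a functorial splitting extending $\sigma^{q'}$.
\end{lem}

\begin{proof}
For $z\in H_0$, the commutator with $\sigma(z)$ is a homomorphism $H/H_0\to A$, so $\sigma(z)^q$ is central. Hence $\widetilde H$ modulo its center has exponent dividing $q^2$. The same is true of all quotients of the lower central series of $\widetilde H$ after the first. So $\widetilde H$ has bounded class and its commutator subgroup has bounded $p$-power exponent. By the Hall--Petrescu formula, the $q'$th power map is a homomorphism to the center for large $q'$.
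\end{proof}

\begin{prop}\label{prop-cartan}
Let $L$ be a factorization line bundle on $\Gr_C$. After shrinking $X$ and passing to a $p$-power, a trivialization of $L$ over $\Gr_T$ extends to $\Gr_C$. Two extensions agree after passing to a $p$-power.
\end{prop}

\begin{proof}
By Proposition \ref{prop-components}, we may assume that $C(K_x)=C(K_x)^\circ$ for all $x$. We may also assume that $C/T$ is nilpotent of exponent dividing $q$. We replace $L$ by a $p$-power whenever needed.

\smallskip
\textbf{Step 1.} The formal completion $T\widehat C$ of $C$ along $T$ is elementary. By Corollary \ref{cor-mult}, a central extension of its loop group acts on $L$, and the given trivialization splits it over loops in $T$. Lemma \ref{lem-nilpotent} extends this splitting. So loops in $T\widehat C$ act on $L$, compatibly with factorization.

\smallskip
\textbf{Step 2.} An arc $h$ in $T$ fixes every $P$, so it acts on $L(P)$ by a unit $\epsilon(h,P)$. We claim that $\epsilon=1$.

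This unit is unchanged when $P$ is moved by a loop in $\widehat C$. Every Artinian point of $\Gr_C$ arises in this way from a constant one. Hence $\epsilon(h,P_s)$ is locally constant in any family $P_s$, provided that $h$ is independent of $s$. For a $k$-point $P$, Lemma \ref{lem-arcs}(b) gives
$$
\epsilon(h,P)=\prod_w\chi_{P,w}(h(w))
$$
for certain characters $\chi_{P,w}$ of $T$.

Take a family $\gamma_s$ of germs at $x$ over a smooth connected base, and put $P_s=[\gamma_s]$. Localize at $s_0$ so that the support has one point over $s_0$, and so that a uniformizer $t$ at $x$ vanishes only on $x\times S$. Fix $s$ and take $h=(t-a)^\lambda$. For all but finitely many $a\in k$ we get
$$
\prod_w(t(w)-a)^{\langle\chi_{P_s,w},\lambda\rangle}=(-a)^{\langle\chi_{P_{s_0},x},\lambda\rangle}.
$$
Comparing orders at $a=0$ shows that $\chi_{[\gamma],x}$ is locally constant in $\gamma$. It is trivial for $\gamma=1$, hence for all $\gamma$. So $\epsilon=1$ on $k$-points. On Artinian points we may take $P$ constant, and the claim follows from Lemma \ref{lem-arcs}(a).

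\smallskip
\textbf{Step 3.} If a loop $g$ in $\widehat C$ fixes $P$, then $g^q$ is an arc in $T$. After replacing $L$ by $L^q$, such loops act trivially on $L(P)$. Two $S$-points of $\Gr_C$ that agree on $S_{\op{red}}$ differ locally by a loop in $\widehat C$, since $C$ is smooth. The action therefore defines a stratification of $L$, compatible with factorization.

The bundle $N_P$ of \S\ref{sec-N} is now stratified on $\cal K_DC=\cal K^\circ$, and Proposition \ref{prop-key} trivializes it uniquely. As in Corollary \ref{cor-mult}, the lines $L[\gamma]$ then form a central extension of the whole group of loops in $C$, split over loops in $T$. Lemma \ref{lem-nilpotent} gives a splitting that is compatible with the structures of Lemma \ref{lem-local}. In particular it is the tautological one on arcs, which have empty support. So it descends to a trivialization on $\Gr_C$.

\smallskip
\textbf{Step 4.} Let $\psi$ be an automorphism that is trivial on $\Gr_T$. By Corollary \ref{cor-mult}, $\psi(gP)=\psi[g]\psi(P)$ for loops $g$ in $T\widehat C$. So $\psi^q$ is invariant under these loops, hence locally constant. The function $\psi^q(\gamma P)/\psi^q[\gamma]\psi^q(P)$ of $\gamma\in\cal K_xC$ is then locally constant, so it equals $1$. Thus $\psi^q$ is a character of $C(K_x)/T(K_x)$ with values in $k^\times$. This group has exponent dividing $q$, so $\psi^q=1$.
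\end{proof}

\subsection{The big cell}

\subsubsection{} For $p>1$, keep $C$ as above, and let $U^\pm$ be the split unipotent subgroups attached to a generic cocharacter of $T$ \cite[\S2.1]{CGP15}. For $p=1$, put $C=T$ and enlarge $U^+$ by the unipotent part of the centralizer of $T$. In both cases $C$ normalizes $U^\pm$, and multiplication identifies $U^-\times U^+\times C$ with a dense open $V\subset G$.

Over $\overline F$, the subset $V$ is the preimage of the big cell of $G^{\op{red}}$. After shrinking $X$, its reduced complement $Z$ is thus a union of prime divisors $Z_\alpha$, indexed by the simple roots of $G^{\op{red}}$.

\begin{prop}\label{prop-cell}
Let $L$ be a factorization line bundle on $\Gr_G$ and $\tau$ a trivialization of it over $\Gr_C$. There are elements $u_\alpha(\tau)\in\overline F^\times$, multiplicative in $(L,\tau)$, such that:
\begin{enumerate}[(a)]
\item if $\tau$ extends to $\Gr_G$, then the extension is unique and all $u_\alpha(\tau)=1$;
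\item if all $u_\alpha(\tau)=1$, then a $p$-power of $\tau$ extends to $\Gr_G$;
\item for a character $\chi$ of $C$, changing $\tau$ by $\Phi_C(\{\chi,a\})$ multiplies $u_\alpha(\tau)$ by $a^{e_\alpha\langle\chi,\alpha^\vee\rangle}$, where $e_\alpha\in\mathbb Z[1/p]^\times$ depends only on $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: loops in $V$.} The restriction of $L$ to $\Gr_{U^\pm}$ has a unique trivialization $\sigma^\pm$. Indeed, identify $U^\pm$ with an affine space. If a loop $u$ has poles of order at most $m$ along a divisor $D$ of degree $d$, then $[u]$ depends only on $u$ modulo $m'D$, for $m'\gg m$. These data are parametrized by a vector bundle over the smooth scheme $\op{Sym}^dX$. On it, the trivialization of $L$ along the zero section extends uniquely. Uniqueness gives the compatibility with disjoint unions and with enlarging $D,m,m'$.

For a loop $\gamma=u^-u^+c$ in $V$, Corollary \ref{cor-mult} now defines a basis
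$$
\sigma(\gamma):=\sigma^-(u^-)\cdot\sigma^+(u^+)\cdot\tau(c)\in L[\gamma].
$$
Any extension of $\tau$ agrees with $\sigma$, by the same corollary. By Lemma \ref{lem-arcs}(c), every point of $\Gr_G$ is locally $[\gamma]$ for a loop $\gamma$ in $V$. So there is at most one extension. It exists if and only if
$$
\varphi(\gamma,h):=\sigma(\gamma h)/\sigma(\gamma)
$$
equals $1$ whenever $h$ is an arc in $G$ and $\gamma,\gamma h$ are loops in $V$.

\smallskip
\textbf{Step 2: residues.} If an arc $h$ in $G$ is a loop in $V$, then $[h]=1$, and $\sigma(h)$ is a unit $f(h)$. Let $g$ be a local equation of $Z_\alpha$ and $t$ an \'etale coordinate on $X$. Consider arcs at a variable point $x$, passing through a general point $z\in Z_\alpha$, with $\nu(h):=(g\circ h)'(x)\ne0$. We call them \emph{transversal}.

Two transversal arcs with the same $1$-jet are joined over $\mathbb A^1$ by linear interpolation in coordinates. So $f$ is a unit on the space of transversal $1$-jets. For fixed $z$, the function $\nu$ is a nonzero affine function of the slope. Hence
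$$
f(h)=u(z)\,\nu(h)^m
$$
for a rational function $u$ on $Z_\alpha$ and an integer $m$. We may take $m=0$ if $\nu$ does not depend on the slope. Otherwise $g$ is one of a system of coordinates. Consider the family of arcs with $g=t(t-s)$, where $t(x)=0$, and with the other coordinates constant. On it $f$ is a unit, and factorization shows that $f$ has order $2m$ at $s=0$. So again $m=0$.

Deform any arc $h$ as above by adding $a+bt$ to its coordinates, with parameter $s=(a,b)$. The map from $(t,a,b)$ to $1$-jets is \'etale. The jets at points of $Z$ that are not transversal at a general point form a subset of codimension at least $2$. So for general $s$ we have
\begin{equation}\label{eq-product}
f(h_s)=\prod_{w\in h_s^{-1}(Z)}u(h_s(w)).
\end{equation}

\smallskip
\textbf{Step 3: the residues come from $X$.} Let $Z_\alpha^\circ\subset Z_\alpha$ correspond to the Bruhat cell of codimension one in $G^{\op{red}}$. After shrinking $X$, a purely inseparable base change and reduction, it becomes an iterated affine bundle over that cell. In particular, its normalization is a universal homeomorphism.

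Suppose that $u$ has a zero or a pole on this normalization. Then some $u^{\pm q}$ is regular near a closed point $z\in Z_\alpha^\circ$ and vanishes at $z$. Apply \eqref{eq-product} to an arc through $z$ and let $s$ tend to $0$. We find that $f^{\pm q}$ vanishes at $s=0$, although $f$ is a unit. So $u$ is a unit, and it is constant along the affine bundle.

Moreover $f(u^-hu^+c)=f(h)$ for arcs $u^\pm$ in $U^\pm$ and $c$ in $C$. For $c$, this follows from the definition of $\sigma$. For $u^\pm$, contract these arcs to $1$ over $\mathbb A^1$, which does not change the preimage of $Z$. So $u$ is invariant under $U^-\times U^+C$, which acts transitively on the Bruhat cell. Thus $u$ is constant on the geometric generic fiber of $Z_\alpha\to X$. We let $u_\alpha(\tau)$ be its value.

If $\tau$ extends, then $f=1$, which proves (a). Under the change in (c), $f(h)$ is multiplied by the tame symbol of $\{\chi(c),a\}$, where $h=u^-u^+c$. On $G^{\op{red}}$, the function $\chi(c)$ has order $\langle\chi,\alpha^\vee\rangle$ along the divisor indexed by $\alpha$. The geometric multiplicity of $Z_\alpha$ is a power of $p$. This proves (c).

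\smallskip
\textbf{Step 4: $k$-points.} Assume that all $u_\alpha(\tau)=1$. Then $f=1$ on $k$-points, by \eqref{eq-product}. Fix $\gamma\in V(K_x)$ and let $h_s$ be a smooth family of arcs at $x$. Where $\gamma h_s\in V(K_x)$, the function $s\mapsto\varphi(\gamma,h_s)$, computed at $x$ alone, is a regular unit. Indeed, the other points where $\gamma h_s$ meets $Z$ contribute $f=1$.

In the larger family $h_se_v$, the locus where this unit is undefined has codimension at least $2$, by Lemma \ref{lem-arcs}(c). So the unit extends, and it is constant in $v$. Thus $\varphi(\gamma,-)$ extends to a function on $G(O_x)$ which is regular on smooth families. By Lemma \ref{lem-arcs}(b) it comes from a character of $G_x$. This character is trivial on $T_x$, hence trivial.

\smallskip
\textbf{Step 5: Artinian points.} By Step 4, $\varphi=1$ on all smooth families. An Artinian arc comes from a smooth family, and by the same argument so does an Artinian loop in an open subset of an affine space. This finishes the proof for $p=1$.

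Let $p>1$. Corollary \ref{cor-mult} applies to $U^\pm\rtimes\widehat C$. For a loop $\hat c$ in $\widehat C$, conjugation by $\tau(\hat c)$ preserves the splitting $\sigma^\pm$ up to a character of the group of loops in $U^\pm$. This group has bounded $p$-power exponent, so the character is trivial after replacing $L$ by a $p$-power. Then $\tau(\hat c)\cdot\sigma(\gamma)=\sigma(\hat c\gamma)$, and therefore $\varphi(\hat c\gamma,h)=\varphi(\gamma,h)$. Every element of $V(R\otimes K_x)$ has the form $\hat c\,u^-u^+c_0$ with $c_0\in C(K_x)$, and $u^-u^+c_0$ comes from a smooth family. Hence $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-invert}]
We work with $p$ inverted, so that $C$ and $T$ have the same characters. Suppose $\kappa_L=0$. By Lemma \ref{lem-torus} and Proposition \ref{prop-cartan}, $L$ has a trivialization $\tau$ over $\Gr_C$. The simple coroots are linearly independent and $\overline F^\times$ is divisible, so Proposition \ref{prop-cell}(c) lets us arrange that all $u_\alpha(\tau)=1$. Then $L$ is trivial.

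By \S\ref{sec-weyl}, $\pi_0\mathbf P^s[1/p]$ therefore injects into the first group in \eqref{eq-BD}. Propositions \ref{prop-cartan} and \ref{prop-cell}(a),(c) show that $\pi_1\mathbf P^s[1/p]$ injects into the second. By Lemma \ref{lem-torus}(b), the composites of these injections with $\Phi_G$ are the isomorphisms \eqref{eq-BD}, up to sign.
\end{proof}

\section{Extracting $p$th roots}\label{sec-roots}

In this section, we assume $p>1$ and prove the following statement at the stalk $F^s$.

\begin{prop}\label{prop-roots}
Let $E\in\mathbf C^s$ and $L\in\mathbf P^s$, and fix an isomorphism $L^p\cong\Phi_G(E)$. There is a $p$th root $E'$ of $E$ with an isomorphism of $p$th roots $\Phi_G(E')\cong L$. This pair is unique up to unique isomorphism.
\end{prop}

\subsection{Roots and differential forms}

\subsubsection{} All differential forms are taken over $k$. On smooth $k$-schemes, the sheaf $\KK$ has no $p$-torsion, and $\dlog$ identifies $\KK/p$ with the sheaf $\Omega^2_{\log}$ of closed $2$-forms fixed by the Cartier operator. This combines \cite{Su87} and \cite[Theorem 2.1]{BK86} with the Gersten resolutions; see \cite[\S8]{GeL00}. So a $p$th root of $E$ is the same as a splitting of the induced extension $\overline E$ of $G$ by $\Omega^2_{\log}$.

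On the other side, a $p$th power of a line bundle has a canonical connection, for which $p$th powers of sections are horizontal.

\begin{lem}\label{lem-connection}
Two $p$th roots of a factorization line bundle that induce the same connection on all Artinian points are uniquely isomorphic.
\end{lem}

\begin{proof}
Let $M$ be their quotient, so that $M^p$ has a horizontal trivialization. Let $P=[\gamma]$ be a point over $S\subset\mathbb A^m$. Since $G$ is smooth, $P$ extends locally to the formal completion of $\mathbb A^m$ along $S$. There the trivialization is given by a unit with zero differential, which has a unique $p$th root. This trivializes $M(P)$.

We check on Artinian points that the result does not depend on the extension. Take two extensions over power series rings $A_1,A_2\to R$. After adding variables, both maps are surjective. The extensions glue over $A_1\times_RA_2$, and the glued point lifts to a power series ring surjecting onto this fiber product. The unique root over that ring induces both of the given ones. Compatibility with factorization and uniqueness follow in the same way.
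\end{proof}

\subsubsection{} Define $\Res:\Omega^i_{R\otimes K_x}\to\Omega^{i-1}_R$ by $\eta\wedge f\,dt\mapsto\eta\cdot\op{res}_x(f\,dt)$, and by zero on $\Omega^i_R\otimes K_x$. Passing to the limit, we get a map from forms on $K_x[\![z]\!]$ to forms on $k[\![z]\!]$, where $z=(z_1,\dots,z_m)$. It commutes with $d$ and with the Cartier operator, as one sees by expanding in monomials in $t$ and $z$.

\begin{lem}\label{lem-residue}
\begin{enumerate}[(a)]
\item For $\alpha\in K_2(R\otimes K_x)$, we have $\dlog\partial\alpha=\Res\dlog\alpha$.
\item Let $Y$ be a smooth connected $X$-scheme with a section, and $\Xi$ an $i$-form on $Y$ with $i\ge2$. If $\Res\gamma^*\Xi=0$ for all Artinian loops $\gamma$ in the formal completion along the section, then $\Xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $K_2(R\otimes K_x)$ is generated by symbols $\{f,g\}$, where $f,g\in R\otimes O_x$ have nonzero reductions. Put $f,g$ in a smooth family and add to each a general linear function of $t$. Over a dense open subset of the base, their zeros are simple and disjoint. There the identity follows from the formula for the tame symbol.

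(b) In coordinates take $\gamma=h+\varepsilon_1\xi_1/t+\varepsilon_2\xi_2+\dots+\varepsilon_{i-1}\xi_{i-1}$, where $h$ is a nilpotent arc, the $\xi_j$ are constant vectors, and $\varepsilon_j^2=0$. At $\varepsilon=0$, the coefficient of $d\varepsilon_1\wedge\dots\wedge d\varepsilon_{i-1}$ in $\Res\gamma^*\Xi$ is
$$
\Xi_{h(x)}(\xi_1,\dots,\xi_{i-1},\partial_t+h'(x)).
$$
Here $h(x)$ and $h'(x)$ are arbitrary nilpotent vectors. Since vertical vectors have corank one, $\Xi$ vanishes on the formal completion, hence everywhere.
\end{proof}

\subsection{Proof of Proposition \ref{prop-roots}}

\subsubsection{} Choose an open $G_0\subset G$ containing the unit section, and a section $e$ of $E$ over $G_0$ with $e(1)=1$. Write $e(g)e(h)=c(g,h)e(gh)$ and put $\Omega=\dlog c$.

For a loop $\gamma$ in $G_0$, let $\theta(\gamma)\in\Omega^1_S$ be the form of the connection defined by $L$, in the frame $e(\gamma)$. For loops in $\widehat G$, the isomorphism \eqref{eq-mult-E} is the $p$th power of the one for $L$, by the uniqueness in Corollary \ref{cor-mult}. It is therefore horizontal. By Lemma \ref{lem-residue}(a),
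\begin{equation}\label{eq-theta}
\theta(\gamma_1)+\theta(\gamma_2)-\theta(\gamma_1\gamma_2)=\Res(\gamma_1,\gamma_2)^*\Omega
\end{equation}
for Artinian loops $\gamma_1$ in $\widehat G$ and $\gamma_2$ in $G_0$. We shall show that $\theta$ is the residue of a $2$-form on $G_0$.

\smallskip
\textbf{Step 1: tangent vectors.} Let $\xi$ be a loop in the Lie algebra $\mathfrak g$. The coefficient of $d\varepsilon$ in $\theta(1+\varepsilon\xi)$ at $\varepsilon=0$ is linear in $\xi$ and depends only on its polar part. On simple poles along the diagonal of $X^2$, it is given by a section $\eta$ of $\mathfrak g^*\otimes\Omega^1_X$. It then equals $\op{res}\langle\eta,\xi\rangle$ for all $\xi$. Indeed, polar parts along $y_1+\dots+y_m$ form a vector bundle over $X^m$, and the equality holds where the $y_j$ are distinct.

For a section $\xi$ of $\mathfrak g$, define a $1$-form on $G_0$ by
$$
b(\xi):=\langle\eta,\xi\rangle-\bigl(\iota_{(\xi,0)}\Omega\bigr)\big|_{1\times G_0}.
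$$
By \eqref{eq-theta}, the coefficient of $d\varepsilon$ in $\theta((1+\varepsilon\xi)\gamma)$ at $\varepsilon=0$ is the residue of $(\gamma^*b)(\xi)$, for every Artinian loop $\gamma$ in $G_0$.

\smallskip
\textbf{Step 2: $b$ is alternating.} Since $L$ is even, Lemma \ref{lem-torus}(b) shows that $Q_E$ is divisible by $p$. Over $\overline F$, extensions are classified up to isomorphism by their Weyl-invariant quadratic forms. So $E_{\overline F}$ has a $p$th root. Hence the image of $\Omega$ among forms relative to $\overline F$ equals
$$
\delta\beta':=\op{pr}_1^*\beta'+\op{pr}_2^*\beta'-\op{mult}^*\beta'
$$
for some relative $2$-form $\beta'$ on $(G_0)_{\overline F}$. On vertical vectors we then have $b(\xi)=\iota_\xi\beta'$, where $\xi$ is viewed as a right-invariant vector field. In particular $b(\xi)(\xi)=0$.

Since vertical vectors have corank one, there is a unique $2$-form $\beta$ on $G_0$ with $\iota_\xi\beta=b(\xi)$ for all $\xi$. Every Artinian loop $\gamma$ in $G_0$ lifts to some $K_x[\![z]\!]$. Step 1 computes the coefficient of each $dz_j$ in $\theta$ of the lift, and gives
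\begin{equation}\label{eq-beta}
\theta(\gamma)=\Res\gamma^*\beta.
\end{equation}

\smallskip
\textbf{Step 3: the splitting.} Over $k[\![z]\!]$, the form $\theta(\gamma)$ is $\dlog$ of a unit, so it is closed and fixed by the Cartier operator. By \eqref{eq-beta} and Lemma \ref{lem-residue}(b), the same is true of $\beta$. Similarly, \eqref{eq-theta} gives $\delta\beta=\Omega$.

Thus $\bar e:=e-\beta$ is a section of $\overline E$ over $G_0$ which is multiplicative wherever this makes sense. We may cover $G$ by translates $aG_0$, with $a\in G_0(X)$. The formula $g\mapsto\bar e(a)\bar e(a^{-1}g)$ extends $\bar e$ over each of them. Sections of $\Omega^2_{\log}$ are determined on a dense open subset, so these extensions glue to a splitting of $\overline E$.

\smallskip
\textbf{Step 4: conclusion.} Let $E'$ be the root of $E$ given by any splitting, written as $e-\beta_1$ over $G_0$. Locally write $\beta_1=\dlog\alpha$. Then $e\alpha^{-1}$ comes from a section of $E'$, so its frames are $p$th powers. By Lemma \ref{lem-residue}(a), the connection defined by $\Phi_G(E')$ has the form $\Res\gamma^*\beta_1$ in the frame $e(\gamma)$.

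Every point of $\Gr_G$ is locally $[\gamma]$ for a loop $\gamma$ in $G_0$. So $\Phi_G(E')$ and $L$ define the same connection if and only if $\beta_1=\beta$. Lemma \ref{lem-connection} completes the proof. \qed

\section{The main theorem}\label{sec-main}

In this section, we prove Theorem \ref{thmx-main} and Corollary \ref{corx}.

\subsection{Reduction to closed points}

\subsubsection{} By Proposition \ref{prop-roots}, multiplication by $p$ identifies the fibers of $\Phi_G:\mathbf C^s\to\mathbf P^s$ over $L$ and over $L^p$. The colimit of these fibers is a fiber of the functor in Proposition \ref{prop-invert}, so it is contractible. Thus $\mathbf C^s\to\mathbf P^s$ is an equivalence.

Both sides satisfy Galois descent. For line bundles this follows from Lemma \ref{lem-local}. For central extensions it follows from descent for pointed $\KK$-torsors on smooth geometrically connected varieties \cite[\S2]{BD01}. So $\Phi_G$ is an equivalence on the Zariski stalks at the generic point of $X$.

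\subsubsection{} Both sides of Theorem \ref{thmx-main} are Zariski stacks of Picard groupoids on $X$. To compare their stalks at $x\in X(k)$, it remains to prove two statements, for all small Zariski neighborhoods of $x$, again denoted by $X$:
\begin{enumerate}[(a)]
\item the functor is an equivalence between the groupoids of objects trivialized over $X-x$;
\item if $E$ is defined over $X-x$ and $\Phi_G(E)$ extends to $X$, then $E$ extends to $X$.
\end{enumerate}

Let $i:G_x\to G$ be the inclusion and $j$ that of its complement. The Gersten resolution gives an exact sequence
$$
0\to\KK\to j_*\KK\to i_*\mathbb G_m\to0
$$
and shows that $\op R^1j_*\KK=0$. The same holds on the fiber powers of $G$. An extension $E$ over $X-x$ therefore has a \emph{residual extension} $\rho(E)$ of $G_x$ by $\mathbb G_m$, the pushout of $j_*E$. Extending $E$ over $x$ is the same as splitting $\rho(E)$. In particular, the extensions trivialized over $X-x$ form the character group of $G_x$.

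\subsection{Proof of Theorem \ref{thmx-main}}

\subsubsection{Proof of (a)} Let $M$ be a factorization line bundle trivialized over $X-x$. For a family $\gamma$ of germs at $x$, choose locally a neighborhood on which $\gamma$ is a loop and in which $x\times S$ is the whole preimage of $x$. Then $M[\gamma]$ is independent of this choice, since the pieces of the singular set that miss $x\times S$ contribute trivially. We get a line bundle on $\cal K_xG$, equivariant under right multiplication by arcs and trivialized at $1$. Conversely, such a bundle defines $M$ by evaluation on the germ of $P$ at $x$. These constructions are mutually inverse.

By Corollary \ref{cor-germs}, the bundle is constant on each component of $\cal K_xG$, and each element of $G(O_x)$ acts on it by a scalar. By Lemma \ref{lem-arcs}(a),(b), the equivariance on each component is given by a character of $G_x$. So the groupoid in question is
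$$
\op{Hom}(G_x,\mathbb G_m)\times\prod_{c\in\pi_x-\{1\}}\Pic(\op BG_x),
$$
and \eqref{eq-local} is the inclusion of the second factor.

Let $E$ be an extension with a splitting $e$ over $X-x$, and let $\chi$ be the residue of $e$ along $G_x$. The frames $e(\gamma)$ trivialize the bundle attached to $\Phi_G(E)$ on $\cal K_xG$. On an arc $h$, this frame differs from the canonical one by $\chi(h(x))$. So $\Phi_G$ followed by the first projection is $\chi\mapsto\chi^{\pm1}$. This proves (a).

\subsubsection{Proof of (b)} Let $L$ extend $\Phi_G(E)$. For a loop $\gamma$ on a neighborhood as above, the construction of \S\ref{sec-frames} gives a line bundle $\ell(\gamma)$ whose frames are the lifts of $\gamma$ to $E$. The only change is that $\ell_x$ is no longer trivialized on arcs. The bundle $\ell(\gamma)\otimes L[\gamma]^{-1}$ depends only on the germ of $\gamma$ at $x$. By Corollary \ref{cor-germs}, it is trivial on the neutral component of $\cal K_xG$.

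Evaluate it on the family $h$ of arcs parametrized by $G_x$ from Lemma \ref{lem-arcs}(a). As $L[h]$ is trivial, so is $\ell(h)$. Local sections of $j_*E$ pull back to frames of $\ell(h)$, and their residues along $G_x$ become the symbols $\partial$. Hence $\ell(h)$ is the line bundle underlying $\rho(E)$. Choose a trivialization of it, normalized at the identity. Its cocycle is a unit on $G_x\times G_x$ equal to $1$ on the axes, hence trivial by Rosenlicht's lemma. So $\rho(E)$ splits. \qed(Theorem \ref{thmx-main})

\subsection{Proof of Corollary \ref{corx}}

\subsubsection{} Each factor $\Pic(\op BG_x)$ is nontrivial, since its objects have automorphism group $k^\times$. This gives the criterion. If $G_F$ is unirational, then $G^\flat=1$. Reductive groups and groups in characteristic $0$ are unirational, and so are perfect groups \cite[Proposition A.2.11]{CGP15}. This proves (a).

\subsubsection{} For (b), let $r\ge3$ be a power of $p$ and $X=\op{Spec}k[t]$. Consider the smooth subgroup scheme
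$$
\cal N=\{y^r-y=t^{r-1}z^r\}\subset\mathbb G_{a,X}^2.
$$
Its generic fiber $U$ is a form of $\mathbb G_a$. Its fiber at $0$ has $r$ components, and its other fibers are connected.

We claim that $\cal N(K_a)=\cal N(O_a)$ for all $a\in k$. Choose $b$ with $b^r=a^{r-1}$ and put $w=y-bz$, so that
$$
w^r-w=bz+(t^{r-1}-a^{r-1})z^r.
$$
If $z$ has a pole of order $m\geq1$, the right side has valuation $1-rm$ for $a\ne0$, and $r-1-rm$ for $a=0$. This is negative and not divisible by $r$, which is impossible for the left side. So $z$ is integral, and then so is $y$.

Hence $\cal N$ is the N\'eron model of $U$ \cite[7.1/1]{BLR90}. Also $U(F)=\cal N(k[t])$, and comparing degrees shows that $z=0$ on this group. So $U(F)$ is finite and $U^\flat=U$. The identity component $\cal N^\circ$ is affine: substituting $y=ty_1$, it is defined by $y_1=t^{r-1}y_1^r-t^{r-2}z^r$. For $G=\cal N^\circ\times\mathbb G_m$, Theorem \ref{thmx-main} gives
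$$
\Pev(\Gr_G)\cong\CExt(G,\KK)\times(\mathbb Z\times\op Bk^\times)^{r-1}.
$$
So $\Phi_G$ is neither full nor essentially surjective. \qed

\begin{rem}\label{rem-two}
Evenness cannot be dropped in characteristic $2$, even for $G=\mathbb G_m$. The determinant of cohomology is a line bundle on $\Gr_{\mathbb G_m}$ with $\kappa(1,1)=\pm1$. Its factorization isomorphisms are commutative up to Koszul signs, and these signs are trivial in characteristic $2$. By Lemma \ref{lem-torus}(b), it does not come from an extension by $\KK$.
\end{rem}

\begin{rem}\label{rem-perfect}
Suppose that $X$ and $G$ are defined over a perfect field $k_0$ with algebraic closure $k$. Both groupoids over $k_0$ consist of objects over $k$ with continuous Galois descent data \cite[\S2]{BD01}. Frames are defined over finite extensions, so $\Phi_G$ descends to $k_0$. An automorphism of $E$ is determined by its restriction to $T$, by \eqref{eq-BD} and the absence of $p$-torsion in $\KK$. By Lemma \ref{lem-torus} it is thus detected on finitely many curves mapping to $\Gr_G$. So a descent datum on $E$ is continuous if its image on $\Phi_G(E)$ is. Hence $\Phi_G$ is an equivalence over $k_0$ whenever it is one over $k$.
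\end{rem}

\begin{thebibliography}{GeL00}

\bibitem[BD04]{BD04} A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[BK86]{BK86} S.~Bloch, K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[B\v CS25]{BCS25} A.~Bouthier, K.~\v Cesnavi\v cius, F.~Scavia, \emph{Generically trivial torsors under constant groups}, arXiv:2505.00505.

\bibitem[BD01]{BD01} J.-L.~Brylinski, P.~Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES 94 (2001).

\bibitem[CS87]{CS87} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra 106 (1987).

\bibitem[CGP15]{CGP15} B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

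\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[EGA4]{EGA4} A.~Grothendieck, J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} IV, Publ. Math. IH\'ES (1964--67).

\bibitem[Ga13]{Ga13} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. 191 (2013).

\bibitem[Ga18]{Ga18} D.~Gaitsgory, \emph{Parameterization of factorizable line bundles by K-theory and motivic cohomology}, arXiv:1804.02567.

\bibitem[GL16]{GL16} D.~Gaitsgory, S.~Lysenko, \emph{Parameters and duality for the metaplectic geometric Langlands theory}, arXiv:1608.00284.

\bibitem[GeL00]{GeL00} T.~Geisser, M.~Levine, \emph{The K-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).

\bibitem[Gi75]{Gi75} D.~Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa 2 (1975).

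\bibitem[He10]{He10} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, arXiv:0711.4450.

\bibitem[HY22]{HY22} J.~Hong, H.~Yu, \emph{Beilinson--Drinfeld Schubert varieties of parahoric group schemes and twisted global Demazure modules}, arXiv:2209.07347.

\bibitem[KV07]{KV07} M.~Kapranov, \'E.~Vasserot, \emph{Formal loops II: a local Riemann--Roch theorem for determinantal gerbes}, Ann. Sci. \'ENS 40 (2007).

\bibitem[La59]{La59} S.~Lang, \emph{Abelian varieties}, Interscience, 1959.

\bibitem[OS23]{OS23} O.~Overkamp, T.~Suzuki, \emph{Existence of global N\'eron models beyond semi-abelian varieties}, arXiv:2310.14567.

\bibitem[Ro23]{Ro23} Z.~Rosengarten, \emph{Rigidity and unirational groups}, arXiv:2307.04649.

\bibitem[Ro25]{Ro25} Z.~Rosengarten, \emph{Extensions of unirational groups}, arXiv:2510.00391.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

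\bibitem[Su87]{Su87} A.~Suslin, \emph{Torsion in $K_2$ of fields}, K-Theory 1 (1987).

\bibitem[Ta19]{Ta19} J.~Tao, \emph{$n$-excisive functors, canonical connections, and line bundles on the Ran space}, Selecta Math. 27 (2021).

\bibitem[TZ19]{TZ19} J.~Tao, Y.~Zhao, \emph{Extensions by $\mathbf K_2$ and factorization line bundles}, arXiv:1901.08760.

\bibitem[TT90]{TT90} R.~Thomason, T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[We16]{We16} M.~Weissman, \emph{Covering groups and their integral models}, arXiv:1405.4625.

\bibitem[Zha23]{Zha23} Y.~Zhao, \emph{Half-integral levels}, arXiv:2312.11058.

\bibitem[Zhu16]{Zhu16} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, arXiv:1603.05593.

\end{thebibliography}

\end{document}
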